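# Amplification of Bose polaron oscillations by boson repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an impurity that supports a bound state is quenched into a Bose-Einstein condensate, the surrounding density oscillates. These oscillations persist in Bogoliubov theory, and the interaction terms omitted there were expected to damp them. We study the full three-dimensional Gross-Pitaevskii equation and prove that, at weak boson repulsion, the oscillations are amplified instead. Their amplitude grows as $e^{\Gamma t}$, where $\Gamma$ is quadratic in the chemical potential and is given by an explicit two-body integral. This law holds for times of order $\Gamma^{-1}\ln(1/\varepsilon)$, with $\varepsilon$ the chemical potential, and that order is optimal. We also obtain the frequency shift and its drift in time. Near a Feshbach resonance, gain and shift are governed by a single parameter. For several bound states we derive closed rate equations, which select the deepest one. The results hold for an impurity initially at rest and for every mass ratio.

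## I. Introduction

An impurity in a Bose-Einstein condensate (BEC) deforms its surroundings and forms a Bose polaron, as observed in ultracold gases [1]. On the repulsive side of a Feshbach resonance, the impurity also binds bosons. A sudden quench populates the bound state coherently, and its interference with the condensate makes the density oscillate.

Such oscillations were found with a coherent-state ansatz in Ref. [2]. Drescher, Salmhofer and Enss [3] traced them to the multiple occupation of the bound state, computed their frequency, and argued that they are undamped in Bogoliubov theory. They expected the cubic and quartic boson terms to cause damping, at a rate set by the BEC alone, and left its calculation open.

Later work included these terms through Gross-Pitaevskii (GP) theory in the impurity frame, which has clarified the static properties [4–6]. Numerical solutions of a nonlocal GP equation showed a finite number of oscillations close to the resonance and stable oscillations further on the repulsive side [4]. Recent studies find damped oscillations of the *velocity* of a moving impurity [7]. None of these works gives the long-time law of the bound-state oscillations.

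Two other lines of research are close to ours. Côté, Kharchenko and Lukin [8] proposed that an ion captures condensate atoms by Bose-enhanced phonon emission. They postulated a kinetic equation for the population and estimated the rate with plane waves. The capture mechanism that appears below is theirs. In mathematical physics, Soffer and Weinstein [9] and Tsai and Yau [10] proved that radiation drives small, localized solutions of nonlinear Schrödinger equations towards the ground state, with master equations of the same algebraic form as ours. Their theorems do not cover a condensate of infinite extent, which sits at the edge of the continuum and keeps the nonlinearity active everywhere.

In this paper, we derive the long-time dynamics from the GP equation, with error bounds. The oscillation stays coherent while it grows, and the growth rate depends strongly on the impurity potential. Near a resonance, the capture rate exceeds the estimate of Ref. [8] by a large factor. The difficulty is to control the whole condensate for times much longer than the inverse chemical potential. We do this by separating frequency bands, so that energy conservation is the only information needed about the slow sound waves.

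Section II introduces the model. Section III states the rate equations and works out their consequences for the density, the frequency, the vicinity of a resonance and the case of several bound states. The proof of the main theorem is given in the appendices.

## II. Model

### Gross-Pitaevskii theory

We use the Lee-Low-Pines frame [11] and take the impurity to be initially at rest. The condensate then stays spherically symmetric, and the impurity mass enters only through the reduced mass $m_{\rm red}$ [4,7]. In units $\hbar=2m_{\rm red}=1$, the condensate wave function $\sqrt{n_0}\,\psi$ obeys

$$
i\partial_t\psi=(-\Delta+V)\psi+\varepsilon(|\psi|^2-1)\psi,\qquad \psi|_{t=0}=1. \tag{1}
$$

Here $V$ is the impurity-boson potential. The chemical potential is $\varepsilon=(m_{\rm red}/m_B)\,\xi^{-2}$, with healing length $\xi=(8\pi a_{BB}n_0)^{-1/2}$.

For $u=r\psi$, Eq. (1) becomes

$$
i\partial_tu=Hu+\varepsilon G(u),\qquad H=-\partial_r^2+V,\qquad G(u)=\Big(\frac{|u|^2}{r^2}-1\Big)u, \tag{2}
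$$

with $u=0$ at $r=0$. The scalar product $\langle\cdot,\cdot\rangle$, antilinear in its first entry, and the norm $\|\cdot\|$ are those of $L^2((0,\infty),dr)$.

### Two-body states

We make three assumptions.

1. $V$ is real, radial and smooth, and $V$ and its derivatives are $O(r^{-4})$.
2. The scattering length $a$ of $V$ is finite.
3. $H$ has $m\ge1$ eigenvalues $-E_j$, with $0<E_1<\dots<E_m$. They satisfy $n\cdot E\ne0$ for all $n\in\mathbb Z^m$ with $0<\sum_j|n_j|\le6$.

Gaussian and regularized ion-atom potentials satisfy the first assumption. The nonresonance condition in the third is automatic for $m=1$.

Let $\chi_1,\dots,\chi_m$ be the real normalized eigenfunctions, with $\chi_m>0$. Let $\chi_0=r-a+o(1)$ be the regular zero-energy solution, and put $E_0=0$. Let $s_k$ be the real regular solution at energy $k^2$, normalized to $\sin(kr+\delta_k)$ at infinity. We define

$$
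z_j(t)=\langle\chi_j,u(t)\rangle,\qquad N_j=|z_j|^2\quad(j\ge1),\qquad N_0\equiv1 .
$$

The $j$th bound state contains $4\pi n_0N_j$ bosons.

The standard local theory for $\psi-1\in H^1(\mathbb R^3)$ [12] applies to Eq. (1), because $V$ adds only a smooth linear term and a fixed source. The energy bounds of Appendix A make the solution global.

### Applicability of the method

Our results are theorems about Eq. (1) as $\varepsilon\to0$ at fixed $V$. The impurity coupling is not assumed to be weak.

Equation (1) keeps the cubic and quartic boson interactions at the classical level. As a description of a quantum gas, it requires a small local gas parameter and an impurity potential whose range exceeds that of the boson interaction [4,6]. It omits spontaneous capture, so it is most appropriate when the bound state holds many bosons.

## III. Results

### A. Rate equations

Two bosons in states $p\le q$ can collide so that one falls into a deeper state $l$ and the other escapes. The index $0$ stands for the condensate. The process is allowed if $k^2=E_l-E_p-E_q>0$, and we then set

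$$
\gamma_{pq}^{\,l}=\frac{(2-\delta_{pq})^2}{k}\left(\int_0^\infty\frac{s_k\,\chi_p\,\chi_q\,\chi_l}{r^2}\,dr\right)^2 . \tag{3}
$$

Otherwise $\gamma_{pq}^{\,l}=0$. For $j\ge1$, define

$$
Q_j(N)=2\sum_{0\le p\le q<l\le m}(\delta_{jl}-\delta_{jp}-\delta_{jq})\,\gamma_{pq}^{\,l}\,N_pN_qN_l . \tag{4}
$$

**Theorem 1.** *There is a numerical constant $\alpha>0$ such that the following holds for all sufficiently small $\varepsilon$. Suppose that $T\le\varepsilon^{-2-\alpha}$ and that all $N_j\le\varepsilon^{-\alpha}$ on $[0,T]$. Then, for $0\le t\le T$,*

$$
N_j(t)=N_j(0)+\varepsilon^2\int_0^tQ_j(N(t'))\,dt'+O(\varepsilon^{1/100}). \tag{5}
$$

*Moreover, for fixed $r$ and every interval $J\subset[0,T]$ of length $1/\varepsilon$,*

$$
\frac1{|J|}\int_J\Big|u-\chi_0-\sum_{j\ge1}z_j\chi_j\Big|^2dt=O(\varepsilon^{1/100}). \tag{6}
$$

*The constants depend only on $V$ and, in (6), on $r$.*

The proof occupies Appendices A–C, and we have not optimized the exponents. In the applications below, the bound on $N_j$ follows from (5) itself by continuity.

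### B. Density profiles and oscillation frequency

Let there be one bound state, as on the repulsive side of the first resonance. We drop the index $1$ and put $k=\sqrt E$. The growth rate will be

$$
\boxed{\ \Gamma=\varepsilon^2\gamma,\qquad \gamma=\frac1k\left(\int_0^\infty\frac{s_k\,\chi_0^2\,\chi}{r^2}\,dr\right)^2\ } \tag{7}
$$

The quench gives $z(0)=\int r\chi\,dr>0$.

**Theorem 2.** *Let $m=1$, $\gamma>0$ and $t_*=\frac{\alpha}{4\Gamma}\ln\frac1\varepsilon$. For small $\varepsilon$ and $0\le t_1\le t\le t_*$,*

$$
|z(t)|=z(0)\,e^{\Gamma t}\big(1+O(\varepsilon^{1/100})\big), \tag{8}
$$

$$
\arg z(t)-\arg z(t_1)=\int_{t_1}^t\omega\,dt'+O\big(\varepsilon^{1/100}[1+\varepsilon(t-t_1)]\big), \tag{9}
$$

*where the instantaneous frequency is*

$$
\omega(t)=E+\varepsilon-\varepsilon\int_0^\infty\frac{\chi^2\,\big(2\chi_0^2+N(t)\chi^2\big)}{r^2}\,dr . \tag{10}
$$

*If $\gamma=0$, the same holds with $t_*=\varepsilon^{-2-\alpha}$.*

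*Proof.* Let $T\le t_*$ be the largest time up to which $N\le\varepsilon^{-\alpha}$. By (5), the difference $D=N-N(0)e^{2\Gamma t}$ satisfies

$$
D(t)=2\Gamma\int_0^tD\,dt'+O(\varepsilon^{1/100}).
$$

Gronwall's inequality gives $|D|\le C\varepsilon^{1/100}e^{2\Gamma t}$, which is (8) on $[0,T]$. In particular, $N\le2N(0)\varepsilon^{-\alpha/2}<\varepsilon^{-\alpha}$ there, so $T=t_*$. Equation (9) is proved at the end of Appendix C. ∎

By (6), the density near the impurity is given, in the time-averaged sense, by

$$
\frac{n(r,t)}{n_0}\simeq\frac{\chi_0^2+|z|^2\chi^2+2|z|\,\chi_0\chi\cos(\arg z)}{r^2}. \tag{11}
$$

The first term is the repulsive polaron with its depleted halo. The last is the oscillation of Ref. [3]. For $\gamma>0$, its amplitude has grown by the diverging factor $\varepsilon^{-\alpha/4}$ at time $t_*$. Its frequency falls as the bound state fills.

Energy conservation gives $N\le C/\varepsilon$ at all times (Appendix A). Hence (8) must fail after a time $(2\Gamma)^{-1}[\ln(1/\varepsilon)+O(1)]$. The duration of the exponential stage is therefore exactly of order $\Gamma^{-1}\ln(1/\varepsilon)$.

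### C. Vicinity of a Feshbach resonance

We now show that $\gamma$ is positive and evaluate it. Let $V=\lambda W$, where $W\le0$ is not identically zero and is supported in $r\le r_c$. Let $\lambda$ decrease to the value $\lambda_1$ at which the first bound state appears.

At $\lambda_1$, let $v$ be the regular zero-energy solution with $v=1$ for $r\ge r_c$. Following Ref. [6], define the range $R$ by

$$
R^{-1}=\int_0^\infty\frac{v^4}{r^2}\,dr .
$$

For $r\ge r_c$ we have $\chi=\mathcal Ne^{-kr}$, $\chi_0=r-a$ and $s_k=\sin(kr+\delta_k)$. The logarithmic derivative of the regular solution at $r_c$ depends smoothly on the energy and equals $-k$ at energy $-k^2$. It is therefore $-k+O(k^2)$ at the energies $0$ and $k^2$. Matching and normalization give

$$
ka\to1,\qquad \sin^2\delta_k\to\tfrac12,\qquad \mathcal N^2/2k\to1 .
$$

Thus $\chi/\sqrt{2k}$, $-\chi_0/a$ and $\pm\sqrt2\,s_k$ all converge pointwise to $v$. They are uniformly $O(r)$ inside $r_c$, and $(1-r/a)^2e^{-kr}$ is uniformly bounded outside. Dominated convergence yields, as $a\to\infty$,

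$$
\gamma\sim\frac{a^4}{R^2},\qquad \int\frac{\chi^2\chi_0^2}{r^2}\,dr\sim\frac{2a}{R},\qquad \int\frac{\chi^4}{r^2}\,dr\sim\frac4{a^2R}. \tag{12}
$$

Direct integration also gives $N(0)\sim2a^3$. To leading order in $R/a$, Eqs. (7) and (10) become

$$
\frac{\Gamma}{E}=\eta^2,\qquad \frac{\omega(t)}E=1-4\eta\,\big(1+2e^{2\Gamma t}\big),\qquad \eta=\frac{m_{\rm red}}{m_B}\,\frac{a^3}{\xi^2R}. \tag{13}
$$

The limit $\varepsilon\to0$ is taken first, so $\eta\ll1$. The amplitude grows by a factor $e$ in $1/(2\pi\eta^2)$ periods.

Equation (12) shows that $\gamma>0$ near the resonance. Between the first two $s$-wave resonances, $E$, $a$, the normalized solutions and hence $\gamma$ are real-analytic in $\lambda$. So $\gamma$ can vanish there only at isolated potential depths.

### D. Discussion of the mechanism

Inserting $u\simeq\chi_0+z\chi$ into $G$ produces the term $\bar z\,\chi_0^2\chi/r^2$. It oscillates as $e^{-iEt}$ and is resonant with the continuum at energy $+E$. The emitted boson carries off positive energy, while the bound mode has negative energy. Radiation therefore increases the occupation of that mode.

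This explains why the gain is absent from Ref. [3]. Bogoliubov theory expands the boson interaction around a flat condensate, which replaces $\chi_0/r$ by $1$. For a static impurity, the integral in (7) then becomes $\langle s_k,\chi\rangle=0$. The same replacement, with the term proportional to $N$ dropped, reduces (10) to $\omega=E-\varepsilon$. Near the resonance, the initial shift in (13) is larger than this by the factor $12a/R$.

For a heavy ion in a dilute gas, the plane-wave estimate of Ref. [8] gives the capture rate $\varepsilon^2/E$. The corresponding rate here is $2\Gamma$, which near the resonance is larger by $2(a/R)^2$. The enhancement comes from the region $r\sim R$, where the incoming condensate and the outgoing wave are strongly distorted.

### E. Several bound states

Consider the system $dN_j/d\tau=Q_j(N)$ in the slow time $\tau=\varepsilon^2t$. Each $Q_j$ contains the factor $N_j$, so the populations stay nonnegative. Only processes with $p=q=0$ increase their sum, and these are linear in $N$. The solution therefore exists for all $\tau$.

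By (5), Gronwall's inequality and the continuity argument used above, the GP populations follow this solution up to $O(\varepsilon^{1/100})$ on every bounded interval of $\tau$.

Suppose that $\gamma_{00}^{\,m}>0$ and that $\gamma_{0j}^{\,m}>0$ for $1\le j<m$. Equation (4) gives

$$
Q_m\ge2\gamma_{00}^{\,m}N_m,\qquad Q_j\le2N_j\Big(\sum_{p\le q<j}\gamma_{pq}^{\,j}N_pN_q-\gamma_{0j}^{\,m}N_m\Big).
$$

Since $N_m(0)>0$, the deepest population grows at least exponentially. If $N_1,\dots,N_{j-1}$ are bounded, the second inequality then forces $N_j\to0$. By induction, all shallower states are emptied as $\tau\to\infty$ in the rate equations. The beats between bound states die out, and only the frequency near $E_m$ remains.

## IV. Discussion

We have determined the effect of weak boson repulsion on the quench oscillations of the Bose polaron within GP theory. To leading order it causes no damping. It amplifies the oscillations at the rate (7), which depends on both the condensate and the impurity. The drift of the frequency in (13) offers a second way to measure this rate.

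The proof ends while the bound population is still far below its maximal order $1/\varepsilon$. We expect the frequency to keep falling until the attractive polaron forms, as in the transition regime seen numerically in Ref. [4], but we have not proved this. Moving impurities, nonradial perturbations, the nonlocal functional of Ref. [4] and quantum fluctuations are also outside the theorem.

## Appendix A: Energy bounds and linear response

Throughout the appendices we assume the hypotheses of Theorem 1 and set

$$
\delta=\varepsilon^{1/16},\qquad \ell=\varepsilon^{-1/2}.
$$

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le C\varepsilon^{-c\alpha}B$, where $C$ depends on $V$ and $c$ is a numerical constant. This absorbs logarithms and the powers of $\varepsilon^{-\alpha}$ in the hypotheses. Only finitely many steps are made, and $\alpha$ is chosen at the end.

### Energy bounds

Put $w=u-r$ and $\varrho=|\psi|^2-1$. Conservation of energy and the equation of motion give

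$$
\|\partial_rw\|^2+\int Vr^2\varrho\,dr+\frac\varepsilon2\|r\varrho\|^2=0,\qquad \frac{d}{dt}\|w\|^2=2\,{\rm Im}\langle w,rV+\varepsilon r\varrho\rangle. \tag{A1}
$$

By the Cauchy-Schwarz inequality, for all $t\ge0$,

$$
\|r\varrho\|\le\frac{2\|rV\|}\varepsilon,\qquad \|\partial_rw\|^2\le\frac{\|rV\|^2}{2\varepsilon},\qquad \|w\|\le3\|rV\|\,t. \tag{A2}
$$

Since $|w|\le r^{1/2}\|\partial_rw\|$, this implies $N_j\le C/\varepsilon$.

For a sharper bound, consider the nonnegative form

$$
\|f'\|^2+\langle f,Vf\rangle+\sum_{j\ge1}(E_j+1)|\langle\chi_j,f\rangle|^2
$$

on functions with $f(0)=0$ and $f'\in L^2$. It is a compact perturbation of $\|f'\|^2$, so it either dominates a positive multiple of $\|f'\|^2$ or has a null vector. Testing the equation for a null vector with $\chi_j$ gives $\langle\chi_j,f\rangle=0$, and hence $Hf=0$. Then $f\propto\chi_0$, which is impossible because $\chi_0'\notin L^2$.

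Using $r^2\varrho=2r\,{\rm Re}\,w+|w|^2$ in (A1), we conclude that

$$
\|\partial_rw\|+\varepsilon^{1/2}\|r\varrho\|\le C\Big(1+\sum_j|z_j|\Big). \tag{A3}
$$

The amplitudes obey

$$
i\dot z_j=-E_jz_j+\varepsilon g_j,\qquad g_j=\langle\chi_j,G(u)\rangle, \tag{A4}
$$

and $|G(u)|\le C(1+\|\partial_rw\|)^3(r^{1/2}+r^{-1/2})$. Thus $g_j\lesssim1$, and $N_j$ changes by $O(\varepsilon^{1/2})$ during a time $O(\ell)$. In particular, $N_j\lesssim1$ up to time $T+20\ell$.

On this interval, (A1) and (A3) give $\frac d{dt}\|w\|^2\lesssim1+\varepsilon^{1/2}\|w\|$. Together with $|w|^2\le2\|w\|\,\|\partial_rw\|$, this yields

$$
\|w\|\lesssim\varepsilon^{-3/2},\qquad |w|\lesssim M(r):=\min(r^{1/2},\varepsilon^{-3/4}). \tag{A5}
$$

### Linear response

Extend $w$ by zero to $t<0$, and let $P$ project onto the continuum of $H$. For all $t$,

$$
i\partial_tw=Hw+2\varepsilon P\,{\rm Re}\,w+S+\varepsilon F(w),\qquad S=\mathbf 1_{t>0}\,rV, \tag{A6}
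$$

where

$$
F(w)=G(r+w)-2P\,{\rm Re}\,w=\frac{2w\,{\rm Re}\,w+|w|^2}r+\frac{|w|^2w}{r^2}+2\sum_{j\ge1}\chi_j\,{\rm Re}\langle\chi_j,w\rangle .
$$

We expand in $e^{i\nu t}$ and call the set of frequencies $\nu$ present in a function its spectrum. Put $\Omega=\sqrt{\nu^2+\varepsilon^2}$ and $\mathsf R(\lambda)=(H-\lambda)^{-1}P$.

The linear equations for $w$ and $\bar w$ form a $2\times2$ system whose entries are functions of $H$. Solving it gives the retarded response to a source $f$:

$$
\begin{aligned}
\hat w={}&-\Big[\frac{\Omega-\nu}{2\Omega}\mathsf R(\Omega-\varepsilon)+\frac{\Omega+\nu}{2\Omega}\mathsf R(-\Omega-\varepsilon)\Big]\hat f\\
&+\frac\varepsilon{2\Omega}\big[\mathsf R(\Omega-\varepsilon)-\mathsf R(-\Omega-\varepsilon)\big]\hat{\bar f}+\sum_{j\ge1}\frac{\chi_j\langle\chi_j,\hat f\rangle}{E_j-\nu}.
\end{aligned} \tag{A7}
$$

The real axis is approached from ${\rm Im}\,\nu<0$.

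We use standard facts of radial scattering theory [13]. For ${\rm Im}\,\kappa\ge0$, the kernel of $(H-\kappa^2)^{-1}$ is $\varphi(r_<)f_\kappa(r_>)/f_\kappa(0)$. The regular and Jost solutions satisfy

$$
|\varphi(r)|\le\frac{Cre^{r\,{\rm Im}\,\kappa}}{1+|\kappa|r},\qquad |f_\kappa(r)|\le Ce^{-r\,{\rm Im}\,\kappa}.
$$

By assumption 2, $f_\kappa(0)$ is bounded away from zero except near the bound states, whose poles are removed by $P$. With $\varpi(r)=\min(1,r^{1/2})$, it follows that

$$
|\mathsf R(\lambda;r,r')|\le C(1+|\lambda|^{-1/2})\,\varpi(r)\varpi(r'). \tag{A8}
$$

On compact subsets of $\lambda>0$, the $\lambda$-derivative of the boundary kernel is bounded by $C(1+r+r')$. On $\lambda<0$, $\mathsf R$ is analytic as an operator on $L^2$. Finally,

$$
{\rm Im}\langle f,\mathsf R(k^2+i0)f\rangle=|\langle s_k,f\rangle|^2/k. \tag{A9}
$$

We work with norms of the local-smoothing type [14],

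$$
\|f\|_X=\sup_r\frac{\|f(r,\cdot)\|_{L^2(dt)}}{\varpi(r)},\qquad \|f\|_Y=\int\varpi(r)\,\|f(r,\cdot)\|_{L^2(dt)}\,dr .
$$

The notation $X(I)$, $Y(I)$ restricts time to $I$. By Plancherel's theorem, a frequency multiplier whose kernel is bounded by $A\varpi(r)\varpi(r')$ maps $Y$ to $X$ with norm at most $A$.

If $f_1$ and $f_2$ satisfy (A5) on an interval $I$ of length $\lesssim\varepsilon^{-2}$, then

$$
\varepsilon\|F(f_1)-F(f_2)\|_{Y(I)}\lesssim\varepsilon^{1/4}\|f_1-f_2\|_{X(I)}+\varepsilon. \tag{A10}
$$

To see this, note that the finite-rank part of $F$ is bounded from $X$ to $Y$. The local part has Lipschitz constant $\lesssim M/r+M^2/r^2$, and

$$
\int_0^{\varepsilon^{-10}}\varpi^2\Big(\frac Mr+\frac{M^2}{r^2}\Big)dr\lesssim\varepsilon^{-3/4}.
$$

For $r>\varepsilon^{-10}$, the local part of $F(f_i)$ is $\lesssim\varepsilon^{-3/4}|f_i|/r$. By Cauchy-Schwarz in $r$, its $Y(I)$ norm is $\lesssim\varepsilon^{-3/4}\varepsilon^{5}\varepsilon^{-3/2}\varepsilon^{-1}\le1$.

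## Appendix B: Separation of the frequency bands

Fix a smooth even function $K$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $s=0,\dots,12$, let $\delta_s=8^{-s}\delta$. Let $L^s$ and $B_j^s$ be the time filters with multipliers $K(\nu/\delta_s)$ and $K((\nu-E_j)/\delta_s)$. Define

$$
U^s=r+L^sw,\qquad Z_j^s=B_j^s\langle\chi_j,w\rangle,\qquad v^s=U^s+\sum_{j\ge1}Z_j^s\chi_j,\qquad \zeta^s=u-v^s .
$$

Let $I_s=[-(s+1)\ell,\,T+(s+1)\ell]$. Let $\sigma_s$ be a smooth cutoff supported in $I_{s+1}$ and equal to $1$ within distance $\ell/2$ of $I_s$. We choose it with monotone ramps and with $p$th derivative bounded by $C_p\ell^{-p}$.

We call a term *negligible* if it is smaller than every power of $\varepsilon$, and we omit such terms. Since $\delta\ell=\varepsilon^{-7/16}$, two facts hold.

- The filter kernels have negligible tails beyond $|t|=\ell/2$, even against the polynomial bounds (A2). In particular, $v^s-r$ obeys (A5) on $I_{12}$.
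- Multiplication by a cutoff such as $\sigma_s$ widens a spectrum by at most $\delta_{12}$, up to a negligible term.

### The fast remainder

Let $\mathcal R_s$ be the operator (A7), modified as follows. Its continuum part is multiplied by $1-K(\nu/\delta_s)$, and its $j$th pole term by $1-K(\nu/\delta_s)-K((\nu-E_j)/\delta_s)$. Then

$$
\zeta^s=\mathcal R_s\,\sigma_s\big(S+\varepsilon F(w)\big)\quad\text{on }I_s. \tag{B1}
$$

Indeed, the retarded solutions with and without $\sigma_s$ coincide until $\ell/2$ after the end of $I_s$. They grow at most polynomially in $L^2$, so their difference contributes only through the negligible filter tails. Applying the filter to the linear equation bounds $H$ acting on this contribution as well, so it is also negligible in $X(I_s)$.

The multiplier of $\mathcal R_s$ vanishes for $|\nu|\le\delta_s$. Elsewhere, by (A8), its kernel is bounded by

$$
C\Big(1+|\nu|^{-1/2}+\sum_j\frac1{\max(\delta,|\nu-E_j|)}\Big)\varpi(r)\varpi(r').
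$$

The Fourier transform of $\sigma_s\mathbf 1_{t>0}$ is bounded by $2/|\nu|$. Hence

$$
\|\mathcal R_s\|_{Y\to X}\lesssim\delta^{-1},\qquad \|\mathcal R_s\sigma_sS\|_X\lesssim\delta^{-1}. \tag{B2}
$$

Expand $G(v^s)=\sum_nG_n^s$, where $G_n^s$ acquires the factor $e^{in\cdot\theta}$ under $Z_j^s\to e^{i\theta_j}Z_j^s$. Only $n\in\mathbb Z^m$ with $\sum_j|n_j|\le3$ occur. The spectrum of $G_n^s$ lies within $6\delta_s$ of $n\cdot E$. By assumption 3, these bands are separated by distances of order one.

For $n\ne0$, the term $G_n^s$ contains a bound-state wave function, so $|G_n^s|\lesssim e^{-br}$ on $I_{12}$ for some $b>0$. Since $P\chi_j=0$, the functions $F(v^s-r)$ and $G(v^s)$ differ only in their $n=0$ terms.

Now replace $F(w)$ in (B1) by $F(v^{s+1}-r)$, and estimate the difference by (A10) and (B2). Because $7\delta_{s+1}<\delta_s$, the operator $\mathcal R_s\sigma_s$ annihilates the entire $n=0$ term. On every other band, the multiplier of $\mathcal R_s$ is bounded uniformly in $\varepsilon$, since the pole at $E_j$ has been removed from its own band. Thus, on $I_s$,

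$$
\zeta^s=\mathcal R_s\sigma_sS+\varepsilon\sum_{n\ne0}\mathcal R_s\sigma_sG_n^{s+1}+\rho^s, \tag{B3}
$$

where

$$
\|\rho^s\|_{X(I_s)}\lesssim\varepsilon^{3/16}\|\zeta^{s+1}\|_{X(I_{s+1})}+\varepsilon^{15/16}.
$$

The sum in (B3), including its prefactor, has $X$ norm $\lesssim\varepsilon|I_{s+1}|^{1/2}\lesssim1$. Therefore

$$
\|\zeta^s\|_{X(I_s)}\lesssim\delta^{-1}+\varepsilon^{3/16}\|\zeta^{s+1}\|_{X(I_{s+1})}.
$$

By (A5), $\|\zeta^{12}\|_{X(I_{12})}\lesssim\varepsilon^{-7/4}$. Ten iterations remove this loss, and we obtain

$$
\|\zeta^0\|_{X(I_0)}+\|\zeta^1\|_{X(I_1)}\lesssim\delta^{-1},\qquad \|\rho^0\|_{X(I_0)}\lesssim\varepsilon^{1/8}. \tag{B4}
$$

### The slow fields

For $\ell\le t\le T$, we claim that

$$
|Z_j^s-z_j|\lesssim\varepsilon/\delta,\qquad |U^s-\chi_0|\lesssim\delta^{1/4}\,r(1+r)^{3/2}. \tag{B5}
$$

The first bound holds because $e^{-iE_jt}z_j$ has derivative $O(\varepsilon)$, and the filter averages it over a time $O(1/\delta)$.

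For the second, filter (A6) to obtain

$$
HU^s=i\partial_tL^sw-\varepsilon L^sG(u)=O\big(\delta(r^{1/2}+r^{-1/2})\big).
$$

The zero-energy equation has the solution $\chi_0=O(r)$ and a second, bounded solution. Variation of constants from $r=0$ therefore gives

$$
U^s=c(t)\,\chi_0+O\big(\delta\,r(1+r)^{3/2}\big).
$$

By (A5), we also have $U^s=r+O(r^{1/2})$. Comparing the two expressions at $r=\delta^{-1/2}$ yields $c(t)=1+O(\delta^{1/4})$, which proves (B5).

Equations (B4) and (B5) bound the left side of (6) by $O(\varepsilon\delta^{-2}+\delta^{1/2}+\varepsilon\ell)$. The last term accounts for $t<\ell$. This proves (6) for small $\alpha$.

## Appendix C: Derivation of the growth rate and frequency

We omit the index $s=0$ and mark $s=1$ by a tilde. For $t\le4\ell$, Eq. (5) follows directly from (A4), so let $4\ell<t\le T$.

Choose a smooth cutoff $\Theta$ supported in $[\ell,t]$ and equal to $1$ on $[2\ell,t-\ell]$, with ramps like those of $\sigma_s$. On its support, $i\dot Z_j=-E_jZ_j+\varepsilon B_jg_j$. Integrating $\Theta\,\partial_t|Z_j|^2$ by parts and using (A4) and (B5), we find

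$$
\tfrac12\big[N_j(t)-N_j(0)\big]=\varepsilon\,{\rm Im}\int\Theta\,\bar Z_j\,B_jg_j\,dt'+O(\varepsilon^{1/2}). \tag{C1}
$$

**Removing the filter.** By (B4),

$$
g_j=\sum_n\langle\chi_j,\tilde G_n\rangle+h_j,\qquad \|h_j\|_{L^2(I_1)}\lesssim\delta^{-1}. \tag{C2}
$$

The operator $1-B_j$ annihilates $\Theta\tilde Z_j$. Hence

$$
\int\Theta\bar Z_j(1-B_j)g_j\,dt'=\int\Theta\,\overline{(Z_j-\tilde Z_j)}\,(1-B_j)g_j\,dt'.
$$

Let $e_j$ be the $j$th unit vector. The term $n=e_j$ of (C2) is annihilated by $1-B_j$. The other harmonics have spectra disjoint from that of $\Theta(Z_j-\tilde Z_j)$, so only $h_j$ contributes. By (B5), $\|\Theta(Z_j-\tilde Z_j)\|_{L^2}\lesssim\delta^{-1}$. We may therefore drop $B_j$ in (C1), at the cost $O(\varepsilon\delta^{-2})$.

**Expanding the nonlinearity.** Write

$$
G(u)=G(v)+DG(v)\zeta+O\big((r^{-1}+r^{-3/2})|\zeta|^2\big),
$$

where

$$
DG(v)\zeta=\Big(\frac{2|v|^2}{r^2}-1\Big)\zeta+\frac{v^2}{r^2}\,\bar\zeta .
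$$

By (B4), the quadratic remainder contributes $O(\varepsilon\delta^{-2})$ to (C1).

The term $G(v)$ contributes nothing. Its harmonics with $n\ne e_j$ drop out by disjointness of spectra, and

$$
G_{e_j}=Z_j\chi_j\Big[\frac{2|U|^2+2\sum_{p\ge1}|Z_p|^2\chi_p^2-|Z_j|^2\chi_j^2}{r^2}-1\Big] \tag{C3}
$$

is a real multiple of $Z_j$.

In the linear term, we replace $Z_j$ and $v$ by $\tilde Z_j$ and $\tilde v$. Since $v-\tilde v=\tilde\zeta-\zeta$, this again costs $O(\varepsilon\delta^{-2})$.

The map $DG(\tilde v)$ is symmetric for the real scalar product ${\rm Re}\langle\cdot,\cdot\rangle$. Differentiating $G(\tilde v)$ with respect to the phase of $\tilde Z_j$ gives

$$
DG(\tilde v)(i\tilde Z_j\chi_j)=\sum_nin_j\tilde G_n .
$$

Consequently,

$$
\tfrac12\big[N_j(t)-N_j(0)\big]=\varepsilon\sum_{n\ne0}n_j\,{\rm Im}\int\Theta\,\langle\tilde G_n,\zeta\rangle\,dt'+O(\varepsilon^{1/2}). \tag{C4}
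$$

**Inserting the radiation.** We substitute (B3) with $s=0$ and use $\|\Theta\tilde G_n\|_Y\lesssim\varepsilon^{-1}$. There are three contributions.

1. The remainder $\rho$ contributes $O(\varepsilon^{1/8})$, by (B4).

2. The quench transient $\mathcal R\sigma S$ matters only within distance $\delta$ of $n\cdot E\neq0$. There, both the multiplier and the Fourier transform of $\sigma S$ are bounded. This part of the transient has $X$ norm $O(\delta^{1/2})$, so it contributes $O(\delta^{1/2})$.

3. In the remaining term, the part of (A7) acting on $\bar f$ has relative size $O(\varepsilon)$. The part acting on $f$ preserves spectra, so it pairs only equal harmonics. On the band $n$, it equals $-\mathsf R_n+O(\delta)$ between exponentially localized functions, by the regularity stated after (A8). Here $\mathsf R_n=(H+n\cdot E-i0)^{-1}$, with the singular pole omitted when $n$ is a unit vector $e_p$.

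We arrive at

$$
\tfrac12\big[N_j(t)-N_j(0)\big]=-\varepsilon^2\sum_{n\ne0}n_j\int\Theta\;{\rm Im}\langle\tilde G_n,\mathsf R_n\tilde G_n\rangle\,dt'+O(\delta^{1/2}). \tag{C5}
$$

For $n\cdot E>0$, the operator $\mathsf R_n$ is self-adjoint and the term vanishes.

A harmonic with $n\cdot E<0$ has the unique form $n=e_p+e_q-e_l$, with $p\le q<l$ and $e_0=0$. It satisfies $k^2=-n\cdot E=E_l-E_p-E_q>0$. By (B5), with $z_0:=1$,

$$
\tilde G_n=(2-\delta_{pq})\,z_pz_q\bar z_l\,\frac{\chi_p\chi_q\chi_l}{r^2}+O(\delta^{1/4}e^{-br}),
$$

after decreasing $b$ if necessary.

Now use (A9) and $-n_j=\delta_{jl}-\delta_{jp}-\delta_{jq}$. Replacing $\Theta$ by the indicator function of $[0,t]$ costs $O(\varepsilon^2\ell)$. Equation (C5) becomes Eq. (5), with an error at most

$$
C\varepsilon^{-c\alpha}\delta^{1/4}=C\varepsilon^{1/64-c\alpha}.
$$

Choosing $\alpha$ so that $c\alpha\le\frac1{64}-\frac1{100}$ completes the proof of Theorem 1. ∎

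### The oscillation frequency

Let $m=1$. By (8) and (B5), $|Z|\ge z(0)/2$ on $[\ell,T]$. There,

$$
\partial_t\arg Z=E-\varepsilon\,{\rm Re}(Bg/Z),\qquad Bg=\langle\chi,\tilde G_1\rangle+Bh .
$$

By (C3) and (B5), the first term of $Bg$ gives $\omega(t)+O(\varepsilon\delta^{1/4})$, with $\omega$ as in (10). By (C2) and Cauchy-Schwarz, the second changes the phase between $t_1$ and $t$ by

$$
O\big(\varepsilon\delta^{-1}(t-t_1)^{1/2}\big)=O\big(\varepsilon^{7/16}[1+\varepsilon(t-t_1)]\big).
$$

Replacing $Z$ by $z$, and treating $[0,\ell]$ with (A4), adds $O(\varepsilon^{1/2})$. This proves (9). ∎
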